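\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\NN}{{\cal N}}
\newcommand{\mm}{{\bf m}}
\newcommand{\Wm}{W_{\min}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Sharp entropy threshold for reading records in a closed quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been argued that a record cannot be read at a time when the entropy is lower than at the time of writing. We replace this rule by a necessary and sufficient condition, proved with finite-size error bounds for any number of records and any sequence of entropies. Divide the observed history at any moment. Records cross the division only away from the side with the lower entropy minimum, and the amount of information that can cross is the difference of the two minima. The result holds at long times for a fixed Hamiltonian with non-degenerate gaps whose macrostates obey eigenstate thermalization, and unconditionally for certain local random circuits of linear depth. It shows why records vanish and what the past hypothesis adds.
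\end{abstract}

\maketitle

Microscopic laws treat the two directions of time alike, yet all our records are about the past. Since Boltzmann \cite{Boltzmann,Lebowitz} this asymmetry has been attributed to entropy, and several arguments tie the two arrows together \cite{Wolpert,Albert,Mlodinow}. What the tie implies when entropy is not monotonic is much less clear, as a small example shows.

Alice finds a gas confined to the volume $V/2$ and leaves a note in the box. Bob later finds the gas spread over $V$. Between their visits a fluctuation is seen to squeeze it into $V/4$. Can Bob recover the note? Does the answer change if the gas is known to have started, before Alice came, in $V/8$?

Hole\v{c}ek \cite{Holecek} proposed that a record made at $t$ is legible at $t'$ only when $S(t')\ge S(t)$. He reached this rule by requiring the predictions of time-neutral observers to be consistent in the limit $k_B\to0$. The rule is only a necessary condition, carries no finite-size estimate, and answers neither question. The mechanism that removes a record and the role of the past hypothesis were left open.

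Other works treat parts of the problem. Maccone \cite{Maccone} argued that a decrease of entropy erases the memory of it (see Ref.~\cite{Jennings} for objections), and Gavassino \cite{Gavassino} derived erasure from an exact recurrence. Rovelli \cite{Rovelli} argued, in a two-temperature model, that traces hold at most the information $\Delta S/k_B$. Low-entropy boundary conditions are known to orient causal influence \cite{Cotler} and copying \cite{Hardy}. Closest to our approach, Strasberg, Schindler, Wang and Winter \cite{Strasberg} treated records as a problem of state discrimination. For a pure initial state, and with a pseudo-random ansatz for the overlaps of histories, they found that records fail once the number of histories reaches an effective dimension of the final macrostate.

In this Letter, we derive the threshold from the dynamics, for an arbitrary entropy profile and with no preferred direction of time. Divide the history anywhere into the reader's side and the far side, and let $I$ be the information written on the far side. For mixing quantum dynamics, and up to corrections that are not extensive, all records can be read if and only if
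\begin{equation}\label{law}
k_B I<\min_{\text{reader's side}}S\;-\min_{\text{far side}}S
\end{equation}
at every division with $I>0$. Thus Bob can only guess the note. If the gas started in $V/8$, however, he can recover up to one bit per molecule.

We first define records and their reliability. We then show that some assumption on the dynamics is unavoidable, and state ours. Two estimates of second moments give an upper and a lower bound, Eqs.~(\ref{upper}) and (\ref{lower}), which meet at Eq.~(\ref{law}) in the macroscopic limit. Loschmidt's reversal is treated last. From now on $k_B=\hbar=1$.

\emph{Observation and records}. The closed system has a Hilbert space of dimension $D\ge2$, for instance an energy shell. It contains every memory that the reader can use. This differs from Ref.~\cite{Holecek}, where the memory cell is external and has no dynamics. A macrostate is an orthogonal projector.

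The system is observed at times $t_0,\dots,t_n$, $n\ge1$, which form either an increasing or a decreasing sequence. The unitary $U_k$ carries the state from $t_{k-1}$ to $t_k$. At $t_k$ the system is found in one of $N_k$ mutually orthogonal macrostates $P_{k,m}$ of common rank $W_k$. The label $m$ is the \emph{record} written at $t_k$, for example the content of a register when all other macroscopic data are fixed. If $N_k=1$, the macrostate is simply known and nothing is written.

The reader is at $t_n$, where $N_n=1$. She knows the dynamics and the lists of macrostates, but not the labels $\mm=(m_0,\dots,m_{n-1})$. To find them she may use any measurement inside her macrostate, i.e., any positive operators $O_\mm$ that sum to $P_n$. This is the notion of a record used for decoherent histories \cite{GMH,Strasberg}. Put
\begin{equation}\label{chain}
\begin{split}
K_\mm&=P_nU_nP_{n-1,m_{n-1}}\cdots U_1P_{0,m_0},\\
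\sigma_\mm&=K_\mm K_\mm^\dagger .
\end{split}
\end{equation}
Starting from the uniform state, the probability that the labels are $\mm$ and the reader reports $\mm'$ is
\[
D^{-1}\|O_{\mm'}^{1/2}K_\mm\|_2^2=D^{-1}\Tr(O_{\mm'}\sigma_\mm),
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If the reader comes first in time, the chronological product of operators is the adjoint of $O_{\mm'}^{1/2}K_\mm$, which has the same norm. The description is therefore time neutral \cite{ABL}.

The \emph{reliability} of the records is the probability that the best reading is correct, given that the listed macrostates occurred:
\begin{equation}\label{R}
R=\frac{\av{\max_O\sum_\mm\Tr(O_\mm\sigma_\mm)}}{\av{\sum_\mm\Tr\sigma_\mm}} .
\end{equation}
The brackets denote an average over the waiting times or circuits specified below. The measurement may depend on them.

\emph{Entropy}. The Boltzmann entropy at $t_k$ is $S_k=\ln W_k$. For $n=N_0=1$ the two transition probabilities are $\Tr\sigma/W_0$ and $\Tr\sigma/W_1$. Their ratio is $e^{S_1-S_0}$, which is the fluctuation relation used in Ref.~\cite{Holecek}.

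We call the interval between $t_{k-1}$ and $t_k$ the \emph{cut} $k$. The records on its far side can take $\NN_k=N_0\cdots N_{k-1}$ values. We set $\NN_0=1$, assume $\NN\equiv\NN_n>1$, and define
\begin{equation}\label{IC}
I_k=\ln\NN_k,\qquad C_k=\min_{j\ge k}S_j-\min_{j<k}S_j .
\end{equation}
Equation~(\ref{law}) then reads $I_k<C_k$. We write $\Wm$ for the smallest of all the $W_k$.

\emph{Time evolution}. Entropy alone cannot limit $R$. Suppose that the $U_k$ permute a basis in which all macrostates are diagonal, as in classical mechanics. The reader's microstate then fixes the whole trajectory, and $R=1$ for every possible history.

Quantum dynamics also needs time to act. On a chain of $L$ qubits, $L$ even, let the record be the value of the last qubit, and let the reader's macrostate $P_1$ fix the first $L/2$ qubits. If $U_1$ is a nearest-neighbor circuit of depth less than $L/2$, then $U_1P_{0,m}U_1^\dagger$ commutes with $P_1$. The two operators $\sigma_m$ are orthogonal and $R=1$, although $S_1-S_0=-(L/2-1)\ln2$. The fluctuation relation holds in both examples, so it cannot by itself forbid reading.

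We therefore assume one of two kinds of mixing.

(H) There is one Hamiltonian $H$ with non-degenerate gaps: $E_j-E_l=E_{j'}-E_{l'}$ only if $j=l$, $j'=l'$ or $j=j'$, $l=l'$. In its eigenbasis, each listed macrostate $P$, of rank $W=pD$, obeys
\begin{equation}\label{ETH}
|P_{ii}-p|\le\delta\,p,\qquad |P_{ij}|^2\le\kappa\,p/D\quad(i\ne j).
\end{equation}
The waiting times $|t_k-t_{k-1}|$ are independent and uniform in $[0,T]$, with $T\to\infty$. In this limit the $U_k$ are independent and uniform on the closure of the group $\{e^{-iHt}\}$.

(D) The $U_k$ are independent unitary 2-designs, i.e., their second moments are those of the Haar measure. Here we set $\delta=0$ and $\kappa=\max_{0<k<n}1/W_k$, with $\kappa=0$ if $n=1$. In this case the symbol $X_{ii}$ stands for $\Tr X/D$.

Uniformly random Clifford unitaries satisfy (D) \cite{Dankert}, and they can be realized on a chain in depth $O(L)$ \cite{Maslov}. By the example above, this order of depth is optimal.

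Condition (\ref{ETH}) is a form of eigenstate thermalization \cite{vN,Deutsch,Srednicki}. It holds for nearly every eigenbasis. Indeed, take a Haar-random basis, $D\ge10$, at most $D$ distinct macrostates, and $\delta^2=18\ln D/\Wm<1$. The first inequality fails for given $P$ and $i$ with probability at most $2e^{-W\delta^2/6}\le2D^{-3}$ \cite{HLSW}. Given $|i\rangle$, the vector $|j\rangle$ is uniform in its orthogonal complement, so $|P_{ij}|^2>zP_{ii}$ has probability at most $e^{-(D-2)z}$. With $z=4\ln D/(D-2)$, a union bound gives Eq.~(\ref{ETH}) for $\kappa=10\ln D$ with probability at least $1-3/D$.

In both cases the small parameter is
\begin{equation}\label{eps}
\ep=3n(\delta+\xi),\qquad \xi=\sqrt{\kappa n/\Wm},
\end{equation}
and we assume $\ep\le1/10$.

Let $U$ be one of the $U_k$ or its adjoint. For Hermitian $X$ write $X_U=UXU^\dagger$, and let $X^d$ be the diagonal matrix with entries $X_{ii}$. The average of $X_U$ over $U$ is $X^d$. In case (H) the gap condition gives, as for late-time out-of-time-order correlators \cite{Huang},
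\begin{equation}\label{ruleH}
\begin{split}
\av{\Tr(AX_UA'X_U)}_U={}&\Tr(AX^dA'X^d)\\
&+\sum_{j\ne l}A_{jj}A'_{ll}|X_{jl}|^2 .
\end{split}
\end{equation}
In case (D), $\av{X_U\otimes X_U}_U=X^d\otimes X^d+\beta(F-1/D)$, where $F$ is the swap and $\beta=\|X-X^d\|_2^2/(D^2-1)$. Hence, for $A\ge0$,
\begin{equation}\label{ruleD}
\begin{split}
\av{(\Tr AX_U)^2}_U&\le(\Tr AX^d)^2+\beta\Tr A^2,\\
\av{\Tr(AX_UAX_U)}_U&\le X_{ii}^2\Tr A^2+\beta(\Tr A)^2 .
\end{split}
\end{equation}
If $X$ differs from some $B\ge0$ by a multiple of the identity, then $\beta\le\Tr B^2/D^2$, because $(\Tr B)^2\ge\Tr B^2$.

A Hamiltonian randomizes phases but not populations, and Eq.~(\ref{ETH}) concerns single projectors only. We must therefore show that the long products in Eq.~(\ref{chain}) stay evenly spread over the energy levels. Say that a random operator $B\ge0$ has \emph{type} $(b,u,y)$ if, for every $i$,
\begin{equation}\label{type}
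\av{(B_{ii}-b)^2}\le u^2b^2,\qquad \av{(B^2)_{ii}}\le yDb^2 .
\end{equation}
Then $\av{B_{ii}^2}\le(1+u)^2b^2$ and $\av{\Tr B^2}\le y(Db)^2$, so $1/y$ plays the role of a rank. A macrostate has type $(p,\delta,(1+\delta)/W)$.

\textbf{Lemma 1.} \emph{Let $B$ have type $(b,u,y)$ and be independent of $U$. Let $P=P_{k,m}$ with $0<k<n$ have rank $W=pD$. Then $B'=PB_UP$ has type $(pb,u',y')$, where}
\begin{equation}\label{rec}
\begin{split}
u'&=\delta+(1+\delta)u+\sqrt{2\kappa(1+\delta)y},\\
y'&=(1+\delta)(1+u)^2/W+(1+\delta)^2y .
\end{split}
\end{equation}
\emph{The sum of $B'$ over $m$ has type $(N_kpb,u',y'/N_k)$.}

\emph{Proof.} In case (H), put $A=P|i\rangle\langle i|P$. Then $B'_{ii}=\Tr AB_U$, $A_{jj}=|P_{ij}|^2$, and $\sum_jA_{jj}=P_{ii}\le(1+\delta)p$. The mean of $B'_{ii}-pb$ over $U$ is
\[
b(P_{ii}-p)+\sum_jA_{jj}(B_{jj}-b),
\]
whose root mean square is at most $pb[\delta+(1+\delta)u]$. Since $A$ has rank at most one, Eq.~(\ref{ruleH}) with $A'=A$ shows that the variance over $U$ is
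\[
\sum_{j\ne l}A_{jj}A_{ll}|B_{jl}|^2\le\frac{2\kappa p}{D}\sum_jA_{jj}(B^2)_{jj}.
\]
We used Eq.~(\ref{ETH}) for whichever of $j,l$ differs from $i$. The average of this variance is at most $2\kappa(1+\delta)y(pb)^2$, which gives $u'$. Next, $(B'^2)_{ii}=\Tr(AB_UPB_U)$. Equation~(\ref{ruleH}) and $P\le1$ bound its mean over $U$ by
\[
\sum_jA_{jj}\left[B_{jj}^2+(1+\delta)p\,(B^2)_{jj}\right].
\]
Averaging over $B$ and dividing by $D(pb)^2$ gives $y'$.

In case (D), use Eq.~(\ref{ruleD}) with $A=P$ and $\av\beta\le yb^2$. The mean of $B'_{ii}$ over $U$ is $pB_{ii}$, and its averaged variance is at most $y(pb)^2/W\le\kappa y(pb)^2$. Also $\av{\Tr B'^2}\le W(1+u)^2b^2+W^2yb^2$. These imply Eq.~(\ref{rec}).

For the sum over $m$, the bound $u'$ follows from the triangle inequality. The bound $y'/N_k$ follows because the terms have orthogonal supports, so that their squares add. $\square$

\textbf{Lemma 2.} \emph{Let $B$, $M$ and $U$ be independent, with $B$ of type $(b,u_B,y_B)$ and $M$ of type $(\mu,u_M,y_M)$. For $X=B-b$,}
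\begin{equation}\label{cut}
\begin{split}
&\av{\Tr(MX_UMX_U)}\\
&\qquad\le(Db\mu)^2\left[u_B^2y_M+(1+u_M)^2y_B\right].
\end{split}
\end{equation}

\emph{Proof.} In case (H) the left side equals
\[
\sum_{j,l}\av{|M_{jl}|^2}\av{X_{jj}X_{ll}}+\sum_{j\ne l}\av{M_{jj}M_{ll}}\av{|B_{jl}|^2}.
\]
By the Cauchy--Schwarz inequality this is at most $u_B^2b^2\av{\Tr M^2}+(1+u_M)^2\mu^2\av{\Tr B^2}$. In case (D) the second line of Eq.~(\ref{ruleD}) gives the same expression. Now apply Eq.~(\ref{type}). $\square$

Iterate Lemma 1 from either end of the history. After $j\le n$ macrostates, induction gives
\[
\begin{split}
u&\le(1+\delta)^j\,j\,(\delta+2\xi)\le\ep,\\
y&\le(1+\delta)^{2j}(1+\ep)^2\sum W^{-1}\le2\sum W^{-1},
\end{split}
\]
where the sum runs over the macrostates used. The last inequality in each line follows from $n\delta\le1/30$ and $\ep\le1/10$. In the induction step, the square root in Eq.~(\ref{rec}) is at most $2(1+\delta)\xi$.

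Now fix a cut $k$, and split $\mm=(x,s)$ into the labels on the far side and those on the reader's side. Equation~(\ref{chain}) factors as $K_\mm=K_sU_kJ_x$. With $B_x=J_xJ_x^\dagger$ and $M_s=K_s^\dagger K_s$,
\begin{equation}\label{split}
\sigma_{xs}=K_s(B_x)_{U_k}K_s^\dagger ,
\end{equation}
and $B_x$, $M_s$, $U_k$ are independent. Let $W_<$ and $W_>$ be the smallest ranks on the two sides, so that $e^{C_k}=W_>/W_<$. Let $b$ and $\mu$ be the products of $W_j/D$ over $j<k$ and $j\ge k$. The types are
\begin{equation}\label{types}
\begin{split}
B_x:&\quad(b,\ \ep,\ 2n/W_<),\\
M_s:&\quad(\mu,\ \ep,\ 2n/W_>),\\
\textstyle\sum_xB_x:&\quad\Big(\NN_kb,\ \ep,\ \frac{2}{\NN_k}\sum_{j<k}\frac{\NN_j}{W_j}\Big).
\end{split}
\end{equation}
In the last line, the summed form of Lemma 1 has divided each term $1/W_j$ by $N_j\cdots N_{k-1}$. The number $w=Db\mu$ is the same for all cuts, and
\begin{equation}\label{norm}
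\av{\Tr\sigma_\mm}=\sum_i\av{(M_s)_{ii}}\av{(B_x)_{ii}}\ge(1-\ep)^2w .
\end{equation}
All errors below are measured relative to $w$. The estimates thus remain useful for histories as improbable as the one in our opening example.

\emph{Loss of records}. Write $\sigma_{xs}=bK_sK_s^\dagger+\Delta_{xs}$. The first term does not depend on $x$. The second lives on the range of $K_s$, whose dimension is at most $W_>$. By Lemma 2 and Eq.~(\ref{types}),
\begin{equation}\label{Delta}
\av{\|\Delta_{xs}\|_2^2}\le2n(1+\ep)^2w^2\,\frac{\ep^2+e^{C_k}}{W_>}.
\end{equation}
Fix $s$ and let $\tilde O_x$ be the compression of $O_{xs}$ to that range. Then $\sum_x\Tr\tilde O_x^2\le\sum_x\Tr\tilde O_x\le W_>$. For every measurement, the Cauchy--Schwarz inequality gives
\[
\sum_x\Tr(O_{xs}\sigma_{xs})\le b\Tr M_s+\Big(W_>\sum_x\|\Delta_{xs}\|_2^2\Big)^{1/2}.
\]
By Eq.~(\ref{Delta}) and concavity of the square root, the average of the right side is at most
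\[
(1+\ep)w\left[1+\sqrt{2n\NN_k(\ep^2+e^{C_k})}\right].
\]
Sum over the $\NN/\NN_k$ values of $s$, and use Eq.~(\ref{norm}) in the denominator of Eq.~(\ref{R}). Since $(1+\ep)/(1-\ep)^2\le1+4\ep$,
\begin{equation}\label{upper}
R\le(1+4\ep)\left[e^{-I_k}+\sqrt{2n\,(\ep^2+e^{C_k})\,e^{-I_k}}\right].
\end{equation}
Any trace-preserving processing by the reader, with any ancilla, is included in her measurement and cannot beat this bound.

Equation~(\ref{Delta}) is the mechanism asked for in Ref.~\cite{Holecek}. After mixing, an operator spread over $W_<$ dimensions is nearly a multiple of the identity on a subspace of dimension $W_>\ll W_<$. Different records, though exactly orthogonal, then leave the same state in the small macrostate. The effect is quantum, since disjoint sets of classical microstates stay disjoint.

\emph{Recovery of records}. Each $\sigma_\mm$ has rank at most $\Wm$, so $\sigma_\mm=T_\mm T_\mm^\dagger$ with a $D\times\Wm$ matrix $T_\mm$. Place these matrices side by side and take the polar decomposition ${\cal V}\sqrt G$ of the result. The Gram matrix $G$ has size $\NN\Wm$ and blocks $T_\mm^\dagger T_{\mm'}$. Let $\Pi_\mm$ project on block $\mm$, and let $G_0=\sum_\mm\Pi_\mm G\Pi_\mm$.

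We use the square-root measurement $O_\mm={\cal V}\Pi_\mm{\cal V}^\dagger$ \cite{Hausladen}. Completing it to a resolution of $P_n$ can only help. It has $\Tr(O_\mm\sigma_\mm)=\|\Pi_\mm\sqrt G\Pi_\mm\|_2^2$. The weight of failed readings,
\[
\eta=\sum_\mm\left[\Tr\sigma_\mm-\Tr(O_\mm\sigma_\mm)\right],
\]
is therefore the squared distance of $\sqrt G$ from the block-diagonal matrices. In particular $\eta\le\|\sqrt G-\sqrt{G_0}\|_2^2$. The Powers--St{\o}rmer inequality \cite{Powers} bounds this by the trace norm $\|G-G_0\|_1$, and thus
\begin{equation}\label{eta}
\eta^2\le\NN\Wm\|G-G_0\|_2^2=\NN\Wm\!\!\sum_{\mm\ne\mm'}\!\!\Tr\sigma_\mm\sigma_{\mm'} .
\end{equation}

Group the pairs $\mm\ne\mm'$ by the largest index, $k-1$, at which they differ. At the cut $k$ we have $I_k>0$, $\mm=(x,s)$, $\mm'=(x',s)$ and $B_xB_{x'}=0$. Because of this orthogonality, $M_s$ may be replaced by $Y=M_s-\mu$:
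\[
\Tr\sigma_\mm\sigma_{\mm'}=\Tr\left[Y(B_x)_{U_k}Y(B_{x'})_{U_k}\right].
\]
The right side is nonnegative for all $x,x'$. The contribution of a given $k$ and $s$ is therefore at most $\Tr(YB_{U_k}YB_{U_k})$ with $B=\sum_xB_x$. This is the quantity in Lemma 2, with $B$ and $M$ exchanged and $U=U_k^\dagger$.

Define
\begin{equation}\label{Lambda}
\Lambda=\max_{k:\,I_k>0}e^{I_k-C_k},
\end{equation}
and suppose that $\Lambda\le1$. Then $\NN_j/W_j\le1/\Wm$ for every $j$. This is obvious if $I_j=0$, and otherwise follows from $W_j\ge e^{C_j}\Wm$. At our cut, also $1/W_>\le\Lambda/(\NN_k\Wm)$. Lemma 2 and Eq.~(\ref{types}) give
\[
\av{\Tr(YB_{U_k}YB_{U_k})}\le2n(1+\ep)^2\NN_kw^2\,\frac{\ep^2+\Lambda}{\Wm}.
\]
There are $\NN/\NN_k$ values of $s$ and at most $n$ cuts. By Eq.~(\ref{eta}), $\av\eta\le\sqrt2\,n(1+\ep)\NN w\sqrt{\ep^2+\Lambda}$. With Eq.~(\ref{norm}) and $\sqrt2(1+\ep)/(1-\ep)^2<2$, we arrive at
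\begin{equation}\label{lower}
R\ge1-2n\sqrt{\ep^2+\Lambda}.
\end{equation}
For $\Lambda>1$ this inequality is trivial. We have proved our main result.

\textbf{Theorem.} \emph{Assume (H) or (D), with $\ep\le1/10$. For either direction of the times $t_0,\dots,t_n$, the reliability obeys Eq.~(\ref{upper}) at every cut, and it obeys Eq.~(\ref{lower}).}

\emph{Macroscopic limit}. Let the size $L$ of the system grow, with $\ln D=O(L)$, $n$ at most polynomial in $L$, and $n\ep\to0$. For extensive entropies, $\ep$ is exponentially small both in case (D) and for the typical eigenbases considered above. Fix any $\gamma>0$. If $I_k\le C_k-\gamma L$ at every cut with $I_k>0$, then $R\to1$. If $I_k\ge C_k+\gamma L$ at even one such cut, then $R\le e^{-I_k}+o(1)$, the chance of guessing the records beyond that cut. This is the precise meaning of Eq.~(\ref{law}).

Consider a single record, written at $t_j$. If $C_{j+1}\ge0$, the cuts closer to the reader have $C_k\ge C_{j+1}$. The threshold for the length $\ln N_j$ of the record is therefore
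\begin{equation}\label{single}
\max\Big\{0,\ \min_{k>j}S_k-\min_{k\le j}S_k\Big\}.
\end{equation}
Four consequences follow.

(i) With only two times, the threshold is $\max\{0,S(t')-S(t)\}$. This proves the rule of Ref.~\cite{Holecek} in the present setting, and supplies its converse. A reader whose entropy is lower by $\Delta S$ gains only $O(\ep+e^{-\Delta S/2})$ over a guess. A bound of Rovelli's form \cite{Rovelli} is attained.

(ii) Comparing the two end points is not enough. If the entropy is seen to dip macroscopically below $\min_{k\le j}S_k$ on the way, the record is lost, however much entropy is produced afterwards. This is the fate of Alice's note. No recurrence of the microstate is needed.

(iii) The past hypothesis enters as one more observation, with a very small entropy $S_0$. A record then survives any decrease of entropy that stays sufficiently far above $S_0$. For $S_0<S_2<S_1$, a record written at $t_1$ can be read at $t_2$ up to the length $S_2-S_0$. The rule $S(t')\ge S(t)$ is thus tied to the restriction, made in Ref.~\cite{Holecek}, that observers have no data from further times.

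(iv) Moving the reader to the other end of the history changes the sign of $C$ at every cut. Wherever $|C|$ is macroscopic, records can cross in exactly one direction, away from the lowest entropy of the whole history.

The theorem also covers relaxation in stages, as when partitions are removed one by one. In case (D), let $U_k$ be a 2-design only on a subspace of dimension $D_k$ that contains the macrostates at $t_{k-1}$ and $t_k$. Here Eq.~(\ref{type}) involves $D$ only through the nominal trace $Db$, so the lemmas apply to each step with $D=D_k$. The weight $w=\prod W_k/\prod D_k$ is again independent of the cut, and both bounds are unchanged.

\emph{Time reverse}. Let the system pass from a macrostate $P$ of rank $W_a$ to one of $N$ macrostates $Q_m$ of rank $qD=W_ae^{\Delta S}$, with $\Delta S>0$, and then return to $P$. If the return is a spontaneous fluctuation, $C_2=0$, and Eq.~(\ref{upper}) gives $R=O(N^{-1/2})$. Only a bounded number of bits about the excursion can be read reliably, whatever the size of the system.

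In Loschmidt's experiment \cite{Loschmidt} the return is engineered by undoing the evolution, $U_2=U_1^\dagger$. The steps are no longer independent, but Lemma 2 still settles the matter. Now $K_m=PU_1^\dagger Q_mU_1P\equiv qP+Z_m$ and $\sigma_m=K_m^2$. Lemma 2 with $B=Q_m$ and $M=P$ gives
\[
\av{\|Z_m\|_2^2}\le q^2W_a\zeta^2,\qquad\zeta^2=(1+\delta)^3(\delta^2+e^{-\Delta S}).
\]
Expanding $K_m^2$ and using the Cauchy--Schwarz inequality as before,
\[
\sum_m\Tr(O_m\sigma_m)\le\Big[q\sqrt{W_a}+\Big(\sum_m\|Z_m\|_2^2\Big)^{1/2}\Big]^2 .
\]
The average of the right side is at most $q^2W_a(1+\sqrt N\zeta)^2$. Moreover, $\av{\Tr\sigma_m}\ge\av{\Tr K_m}^2/W_a\ge(1-\delta)^2q^2W_a$. Hence
\begin{equation}\label{echo}
R\le\frac{(N^{-1/2}+\zeta)^2}{(1-\delta)^2}.
\end{equation}
In the macroscopic limit the excess over $1/N$ vanishes. An observation at the turning point may spoil the echo. When the echo nevertheless succeeds, the system keeps not even one bit of what was observed.

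\emph{Concluding discussion}. For mixing quantum dynamics, the direction and the capacity of memory are both fixed by the minima of the entropy along the observed history. Loss and recovery come from the same estimate, Lemma 2, applied from opposite sides of a cut. The only source of asymmetry is the ranks of the macrostates.

The method has clear ancestors. The step from Eq.~(\ref{Delta}) to Eq.~(\ref{upper}) is a decoupling argument \cite{Dupuis}, and for two times and Haar-random dynamics it is standard. Minimal cuts govern random tensor networks \cite{RTN}, and the effect of postselection on stored information has been studied for non-isometric codes \cite{Akers} and monitored systems \cite{Fidkowski}. Case (D) is a close relative of these results. Vikram \cite{Vikram} used correlators of two projectors, like those in Lemma 2, to prove thermalization through the alignment of subspaces. To our knowledge, the new elements are the criterion (\ref{law}) for many records and arbitrary entropy profiles, and its proof for one fixed Hamiltonian from bounds on the matrix elements of single macrostates.

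The result has limits. Condition (\ref{ETH}) is established here for typical eigenbases, not for a particular local Hamiltonian, and case (H) requires very long waiting times. Our chain example shows that the rule fails before mixing has taken place, so a memory that is still insulated from the rest of the system lies outside the theorem. Finally, Eq.~(\ref{upper}) binds every reader, but the measurement behind Eq.~(\ref{lower}) is microscopic and may be very hard to perform. How much of the capacity (\ref{single}) is available to a reader restricted to macroscopic observables remains open.

\end{document}
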